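# Exact thresholds for a first-order molecular-to-polymeric transition in dense SO₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amorphous SO₂ converts reversibly from molecules to chains near 26 GPa. It has been suggested that this conversion is weakly first order and that it continues as a liquid–liquid transition. We analyze both proposals in a statistical model built on the observed bonding rules, with arbitrary structural disorder. We prove that bond formation alone gives no phase transition, at any finite cooperativity $K$, unless branching violates an explicit inequality. A jump then requires an additional interaction, such as elastic strain. For chains we find the smallest interaction that can produce one, over all frozen networks and all pair couplings between bonding states. For a uniform coupling it equals $4k_BT/\sqrt K$. The threshold of the corresponding well-mixed liquid is obtained exactly and is higher by at least $k_BT$. A first-order transition in the solid therefore does not imply one in the liquid. The results are theorems about the model, whose parameters remain to be determined for SO₂.

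---

A substance with two amorphous forms need not have a phase transition between them. Structure can change continuously in a disordered solid, and slow kinetics can open a hysteresis loop around a smooth equilibrium curve. The distinction has been central since the amorphous ices [1] were connected with a liquid–liquid transition in water [2]. It also arises when molecules polymerize. Liquid sulfur has a nearly continuous polymerization at low pressure [3,4] and a first-order transition at higher pressure [5]. Two-state thermodynamics [6] and simulations of maximum-valence models [7] reproduce such behavior for suitable interactions.

Zhang *et al.* [8] found molecular and polymeric amorphous forms of SO₂, connected reversibly near 26 GPa. In their simulations the polymer consists of three-coordinated sulfur atoms joined by oxygen bridges, and it includes 82% of the sulfur at 60 GPa. They saw a small hysteresis and no distinct feature in the density. They proposed a possibly weak first-order character and an analogous transition in the liquid. Later work showed that SO₂ disproportionates at high pressure and temperature [9]. To our knowledge, the two proposals remain open.

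Here we derive conditions under which each proposal can hold. No amorphous structure has to be assumed, because the bounds hold for every network of possible bonds. Their origin is a feature of the observed chemistry: a sulfur atom accepts at most one additional oxygen. No experiments or simulations are reported.

We first define the model. Take $N$ molecules and any *network* of allowed bridges, each leading from an oxygen of one molecule to the sulfur of another. A configuration is a set of bridges in which no atom is used twice. Molecule $i$ accepts $a_i\in\{0,1\}$ bridges and donates $d_i\in\{0,1,2\}$, so its sulfur has coordination $2+a_i$. With $\beta=1/k_BT$, the partition function is

$$
Z=\sum_{\rm configurations} e^{\beta\,\sigma^{T}J\sigma/2}\prod_{\ell\ \rm present}\lambda_\ell\ \prod_i w_{a_id_i}\,e^{\zeta_i a_i}. \tag{1}
$$

The bridge weights $\lambda_\ell>0$ are arbitrary and carry the disorder. Pressure enters through $\zeta_i=-\beta P\Delta v_i$, with bounded reaction volumes $\Delta v_i$. We write $n$ for the number of bridges and $b=\langle n\rangle/N$ for the fraction of three-coordinated sulfur.

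We treat two cases.

- In the *chain model*, $w_{02}=w_{12}=0$ and the other four weights are positive. The vector $\sigma$ lists all $a_i$ and $d_i$.
- In the *branched model*, all six weights are positive. The vector $\sigma$ lists the $a_i$.

The real symmetric matrix $J$ describes further interactions of any range and sign, such as those transmitted by harmonic strain. The local chemistry is summarized by

$$
K=\frac{w_{00}w_{11}}{w_{01}w_{10}},\qquad R=\frac{w_{00}w_{12}}{w_{01}w_{11}},\qquad R'=\frac{w_{02}w_{10}}{w_{01}w_{11}} .
$$

The cooperativity $K$ is large when chain ends are costly. The ratios $R$ and $R'$ measure branching and vanish in the chain model.

We begin with bonding alone. Put $f_a(y)=w_{a0}+2w_{a1}y+w_{a2}y^2$ and

$$
\theta=\frac\pi2-\sup_{\omega\in\mathbb R}\left|\arg\frac{f_1(i\omega)}{f_0(i\omega)}\right| .
$$

**Theorem 1.** *Let $J=0$ and*

$$
\big|\sqrt R-\sqrt{R'}\big|<2. \tag{2}
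$$

*Then $\theta>0$. On every network, $Z\neq0$ when all $|\mathrm{Im}\,\zeta_i|<\theta$, and for real fields*

$$
\sum_j|\mathrm{Cov}(a_i,a_j)|\le\frac{\pi}{\theta}\,\mathrm{Var}(a_i). \tag{3}
$$

*Every thermodynamic limit of the free energy is analytic in pressure. The constant 2 is optimal: for every $R>4$ there are weights for which (3) fails on some network, whatever constant replaces $\pi/\theta$.*

Condition (2) always holds for chains, however strong the cooperativity. It also holds for a simple chemical estimate with branching. In an octet structure, sulfur makes its third bond either as a bridge or as a π bond to one of its nonbridging oxygens. Counting these structures gives $w_{00}=2$ and $w_{01}=w_{10}=w_{11}=w_{12}=1$, while the state $(0,2)$ has no octet and receives a small weight. Hence $R=2$. Any energy penalty depending only on the formal charge $d-a$ leaves $R$ unchanged, because its numerator and denominator contain the same charges.

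The zero-free method descends from Heilmann and Lieb [10], and the qualitative statement for chains is close to the results of Refs. [11–13] on subgraph counting. Zero-free regions are also known to bound correlations [14,15], and bounds independent of the number of neighbors were recently obtained for symmetric log-concave vertex weights [16]. Our cooperative donor–acceptor weights lie outside that class. What Theorem 1 adds is the explicit criterion for the SO₂ unit and its optimality.

We next ask how much additional interaction is needed for a jump. Let $\Gamma$ be the difference between the largest and smallest eigenvalues of $J$. Set $\chi_0=\sqrt K/2$ for the chain model with $K\ge1$, and $\chi_0=\pi/(4\theta)$ for the branched model obeying (2).

**Theorem 2.** *The following statements hold.*

*(a) For chains with $K\ge1$ and $J=0$, on every network,*

$$
\sum_q|\mathrm{Cov}(\sigma_p,\sigma_q)|\le2\sqrt K\;\mathrm{Var}(\sigma_p). \tag{4}
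$$

*(b) In either model, if $\beta\Gamma\chi_0<1$, then for every network, pressure and real vector $c$,*

$$
\mathrm{Var}(c\cdot\sigma)\le\frac{\chi_0\,|c|^2}{1-\beta\Gamma\chi_0}. \tag{5}
$$

*(c) For chains the threshold $\beta\Gamma=2/\sqrt K$ is exact. For every larger $\Gamma$ there are networks and couplings of width $\Gamma$ for which $b$ jumps with pressure as $N\to\infty$.*

The pressure derivatives of $b$ and of the volume are covariances. Equation (5) bounds them uniformly in $N$ and so excludes a first-order transition. For chains with a common reaction volume $\Delta v$, we have $n=\frac12\sum_p\sigma_p$ and

$$
\left|\frac{db}{dP}\right|\le\frac{\beta|\Delta v|\sqrt K}{4-2\beta\Gamma\sqrt K}. \tag{6}
$$

The extremal system in (c) has one possible acceptor per molecule and the uniform interaction energy $-gn^2/2N$, for which $\Gamma=g/2$. It is an Ising chain with an infinite-range coupling, of the kind solved by Nagle and Kardar [17]. Theorem 2 shows that no choice of connectivity, dimension, disorder or coupling range lowers its threshold,

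$$
g_{\rm solid}=\frac{4k_BT}{\sqrt K}. \tag{7}
$$

These bounds bear directly on the observations. Below the threshold, a hysteresis loop cannot be the trace of an equilibrium first-order transition. Ref. [8] also left open whether the residual molecules separate from the polymer on large scales. By (5), the number of three-coordinated sulfur atoms among any $m$ molecules fluctuates by only $O(\sqrt m)$. Below the threshold, any large-scale segregation must therefore be inherited from the frozen structure.

There is also a minimum width. For $J=0$, Eq. (4) and the concavity of $x(1-x)$ give $\mathrm{Var}(n)\le\sqrt K\,Nb(1-b)$. Conversion of chains from 10% to 90% thus takes a pressure interval of at least $k_BT\ln 81/(\sqrt K|\Delta v|)$.

Elastic strain is a natural source of $g$. For centers of dilatation in an isotropic continuum, the standard estimate [18] is

$$
g=\frac{4\kappa\mu}{3\kappa+4\mu}\,\frac{\Delta v^2}{v},
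$$

where $\kappa$ and $\mu$ are the bulk and shear moduli and $v$ is the molecular volume. For illustration only, assume $\kappa=120$ GPa, $\mu=40$ GPa, $v=30$ Å$^3$ and $T=300$ K. Equation (7) then requires $|\Delta v|\gtrsim3.7\,K^{-1/4}$ Å$^3$. This elastic contribution disappears with the shear modulus on melting.

We now turn to the liquid. Theorem 1 already covers a lattice fluid in which each cell is empty or holds a molecule of fugacity $z$, with bridges between neighboring cells. Vacancies only replace $w_{00}$ by $w_{00}+1/z$. With $J=0$, the chain fluid therefore has no phase transition at any fugacity, in any dimension.

To treat unrestricted branching we use a well-mixed liquid, the analogue of Wertheim's theory [19]. Every oxygen can reach every sulfur, including its own, with weight $\lambda/N$. Let $\varphi(b)$ be the limiting free energy per molecule, in units of $k_BT$, at $n=bN$ and $J=0$. After adding $-gn^2/2N$, a first-order transition occurs at some value of $\lambda$ exactly when $\varphi(b)-\beta gb^2/2$ is not convex. The threshold is thus $g_{\rm liq}=k_BT\inf_b\varphi''(b)$.

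**Theorem 3.** *For all weights in either model, with no restriction on $K$, $R$ or $R'$,*

$$
\varphi''(b)\ge\frac1{1-b}. \tag{8}
$$

*For chains with $K\geq1$, writing $q=b(1-b)$,*

$$
\varphi''(b)=\frac1{1-b}+\frac1{q\sqrt{1+4(K-1)q}}. \tag{9}
$$

*Hence $g_{\rm liq}\ge k_BT$ always. For these chains,*

$$
g_{\rm liq}\ge g_{\rm solid}+k_BT, \tag{10}
$$

*and $g_{\rm liq}\to k_BT$ as $K\to\infty$.*

Absence of coexistence is known for the noncooperative hyperbranched limit of Wertheim's theory [20], and cooperative two-site fluids were treated in Ref. [21]. Equation (8) covers every cooperativity and branching weight at once.

Strong cooperativity drives the threshold of the solid to zero, but it cannot bring that of the liquid below $k_BT$. Throughout the interval $g_{\rm solid}<g\le g_{\rm solid}+k_BT$, a frozen network can polymerize discontinuously while the liquid with the same $w_{ad}$ and $g$ has no jump. The extra term $1/(1-b)$ comes from the freedom to exchange partners.

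### Conclusions

Within the model (1), we have determined when the molecular-to-polymeric conversion of SO₂ can be first order. Cooperative chain formation is never sufficient by itself. A jump requires branching beyond (2) or an interaction reaching the threshold of Theorem 2, which is exact for chains. Even a first-order transition in the solid would not establish one in the liquid, whose threshold is higher.

These results do not decide on which side of the thresholds real SO₂ lies. The solid model keeps the network fixed and couples bonding states through a matrix of bounded spectral width. It omits plastic rearrangement, unscreened Coulomb forces and strain that depends on which partner is chosen. Theorem 3 is exact for the well-mixed liquid only. The quantities needed to apply the criteria are $K$, $R$, $R'$, $\Delta v$ and the coupling strength, and they are natural targets for first-principles calculations.

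### Materials and methods

**Zeros of the partition function.** Let $H$ be the open right half-plane. We use Hurwitz's theorem: a locally uniform limit of zero-free analytic functions on a domain is zero-free or identically zero.

For real $\omega$, direct expansion gives

$$
\mathrm{Re}\,[f_1(i\omega)f_0(-i\omega)]=\left(\sqrt{w_{00}w_{10}}-\sqrt{w_{02}w_{12}}\,\omega^2\right)^2+w_{01}w_{11}\left[4-(\sqrt R-\sqrt{R'})^2\right]\omega^2 .
$$

This is positive under (2), which is the strict form of Foster's condition for a positive-real biquadratic function [22]. The polynomials $f_0,f_1$ have positive coefficients and the same degree, at most two. Their zeros therefore have negative real part, and their ratio has a positive limit at infinity. It follows that $\theta>0$. By the maximum principle, $|\arg(f_1/f_0)|\le\pi/2-\theta$ throughout $H$.

Assign to molecule $i$ the polynomial

$$
p_i=\sum_{a,s,t\in\{0,1\}}w_{a,s+t}\,(e^{\zeta_i}x_i)^a\,y_{i1}^s\,y_{i2}^t .
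$$

It is symmetric and affine in $y_{i1},y_{i2}$. By the Grace–Walsh–Szegő theorem, its value for $y_{i1},y_{i2}\in H$ equals its value at $y_{i1}=y_{i2}=y$ for some $y\in H$. That value is $f_0(y)+e^{\zeta_i}x_if_1(y)$. It is nonzero for $x_i\in H$ and $|\mathrm{Im}\,\zeta_i|<\theta$, because $|\arg(e^{\zeta_i}x_if_1/f_0)|<\pi$.

Let $x(\ell)$ and $y(\ell)$ be the variables at the ends of bridge $\ell$. Since no variable can be differentiated twice,

$$
Z=\prod_\ell\left(1+\lambda_\ell\,\partial_{x(\ell)}\partial_{y(\ell)}\right)\prod_ip_i\,\Big|_{x=y=0}. \tag{11}
$$

Each operator preserves the absence of zeros when all variables lie in $H$. This is a case of the Lieb–Sokal lemma [23], with the following short proof. Let $F$ be affine in each variable and zero-free there. Then $\partial_xF/F$ is either zero or $1/(x-x_0)$ with $\mathrm{Re}\,x_0\le0$, so it lies in $H\cup\{0\}$. The derivative $\partial_xF=\lim_{x\to+\infty}F/x$ is identically zero or zero-free. In the first case the operator leaves $F$ unchanged. In the second, $\partial_y\partial_xF/\partial_xF$ also lies in $H\cup\{0\}$. A product of two such numbers is never negative, so $F+\lambda\,\partial_x\partial_yF\ne0$.

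Now set all variables in (11) equal to $\varepsilon>0$ and let $\varepsilon\to0$. Since $Z>0$ at real $\zeta$, Hurwitz's theorem gives $Z\neq0$ for all $|\mathrm{Im}\,\zeta_i|<\theta$.

The functions $[Z(P)/Z(0)]^{1/N}$ are consequently analytic and zero-free in a strip independent of $N$. Their modulus is at most $\exp(\beta|\mathrm{Re}\,P|\max_i|\Delta v_i|)$. The theorems of Vitali and Hurwitz make every limiting free energy analytic. The strict bound on $\arg(f_1/f_0)$ survives small complex changes of the nonzero weights. The same argument therefore gives analyticity in $z$ for the lattice fluid.

**Correlations with branching.** We follow the strategy of Refs. [14,15]. Write $Z=Z_0+e^{\zeta_i}Z_1$, and assume that $a_i$ is not identically zero, since otherwise (3) is trivial. Letting $\mathrm{Re}\,\zeta_i\to\mp\infty$ shows that $Z_0$ and $Z_1$ are zero-free in the remaining strips. Their ratio never equals $-e^{-\zeta_i}$. Hence $u=\ln(Z_1/Z_0)$, taken real at real fields, satisfies $|\mathrm{Im}\,u|\le\pi-\theta$.

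Starting from real fields, shift each $\zeta_j$ with $j\ne i$ by $s_jt$, where $s_j=\pm1$. As a function of $t$, $u$ maps a strip of half-width $\theta$ into one of half-width $\pi-\theta$. The Schwarz lemma gives $|du/dt|\le(\pi-\theta)/\theta$ at $t=0$. Also,

$$
\frac{\partial u}{\partial\zeta_j}=\frac{\mathrm{Cov}(a_i,a_j)}{\mathrm{Var}(a_i)} .
$$

Choosing $s_j$ to match these signs and adding the term $j=i$ proves (3). Optimality is proved in the Supplemental Material.

**Sharp bound for chains.** We adapt the deletion recursion for matchings [10]. Merge the two oxygens of each molecule into one *port*, adding the weights of parallel bridges. The sulfur is a second port. Give each port $p$ a field $\zeta_p$ conjugate to its occupation $\sigma_p$. For the induction we also allow units with a single port and two positive weights.

Delete the bridges at $p$. Let $Z'_0$ and $Z'_1$ be the partition functions with $\sigma_p$ declared to be 0 and 1. Define $t=Z'_1/Z'_0$ and $M_p=Z'_1/Z$. Write $\|\cdot\|$ for the sum of the absolute values of the components, and take gradients with respect to all fields. We show by induction on the number of ports that

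$$
\|\nabla\ln M_p\|\le\sqrt K. \tag{12}
$$

Summing over the partner of $p$ gives

$$
Z=Z'_0(1+tX),\qquad X=\sum_q\lambda_{pq}M'_q,\qquad M_p=\frac t{1+tX}.
$$

Here $M'_q$ refers to the system with $\sigma_p$ frozen to 1, which has one port fewer. The gradient of $\ln X$ is a convex combination of those of $\ln M'_q$, so $\|\nabla\ln X\|\le\sqrt K$. Terms with empty sums are omitted, here and below.

If $p$ is alone in its unit, then $t\propto e^{\zeta_p}$ and $\|\nabla\ln t\|=1\le\sqrt K$. This also starts the induction. Otherwise let $\bar p$ be the other port of the unit. Transposing the indices of $w$ if $p$ is the oxygen port, we have

$$
t=e^{\zeta_p}\frac{w_{10}+w_{11}Y}{w_{00}+w_{01}Y},\qquad Y=e^{\zeta_{\bar p}}\sum_q\lambda_{\bar pq}M''_q ,
$$

where $M''_q$ refers to the system without this unit. By induction, $\|\nabla\ln Y\|\le1+\sqrt K$. Maximizing over $Y>0$ gives

$$
\left|\frac{\partial\ln t}{\partial\ln Y}\right|\le\frac{\sqrt K-1}{\sqrt K+1}.
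$$

Thus $\|\nabla\ln t\|\le1+(\sqrt K-1)=\sqrt K$. The identity

$$
\nabla\ln M_p=\frac{\nabla\ln t-tX\,\nabla\ln X}{1+tX}
$$

now proves (12).

Finally, $tX$ is the odds that $\sigma_p=1$, so $\partial\ln(tX)/\partial\zeta_q=\mathrm{Cov}(\sigma_p,\sigma_q)/\mathrm{Var}(\sigma_p)$. The bound $\|\nabla\ln(tX)\|\le2\sqrt K$ is Eq. (4).

**Additional interactions.** We use a Gaussian decomposition, as in Ref. [24]. A binary variable has variance at most $1/4$. By (3) or (4), the covariance matrix at $J=0$ therefore has norm at most $\chi_0$, for all real fields.

Because $\sigma_p^2=\sigma_p$, adding a multiple of the identity to $J$ only shifts the fields. We may thus assume $0\le J\le\Gamma$. Put $A=(\beta J)^{1/2}$ and write $e^{\beta\sigma^TJ\sigma/2}$ as the average of $e^{\xi^TA\sigma}$ over a standard Gaussian vector $\xi$.

Given $\xi$, the bonds follow the $J=0$ model in shifted fields, with covariance $C_\xi\le\chi_0$. The marginal density of $\xi$ is $e^{-V}$, where

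$$
\nabla^2V=1-AC_\xi A\ge1-\beta\Gamma\chi_0>0 .
$$

The Brascamp–Lieb inequality [25] states that $\nabla^2V\ge\alpha>0$ implies $\mathrm{Var}(m)\le\langle|\nabla m|^2\rangle/\alpha$. Apply it to $m(\xi)=\langle c\cdot\sigma\rangle_\xi$, whose gradient is $AC_\xi c$. The law of total variance gives

$$
\mathrm{Var}(c\cdot\sigma)\le\chi_0|c|^2+\frac{\beta\Gamma\chi_0^2|c|^2}{1-\beta\Gamma\chi_0},
$$

which is (5). Part (c) is proved in the Supplemental Material.

**Well-mixed liquid.** Absorb the uniform field into $\lambda$. Choose $n$ acceptors and $n$ donating oxygens, and pair them in $n!$ ways. This gives

$$
Z_n=\left(\frac\lambda N\right)^n\frac{N!}{(N-n)!}\;[y^n]\,f_1(y)^nf_0(y)^{N-n},
$$

where $[y^n]$ extracts a coefficient. For $b=n/N\in(0,1)$, define

$$
\psi(b)=\min_{\tau\in\mathbb R} h(b,\tau),\qquad h=b\ln f_1(e^\tau)+(1-b)\ln f_0(e^\tau)-b\tau .
$$

The minimum is unique and nondegenerate, so $\psi$ is smooth. After tilting by the minimizing $\tau$, the coefficient equals $e^{N\psi}$ times the probability that a sum of $N$ independent bounded integer variables equals its mean. This probability is at most 1, and at fixed $b$ it is of order $N^{-1/2}$ by the local central limit theorem. Stirling's formula yields

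$$
\varphi(b)=(1-b)\ln(1-b)+b-b\ln\lambda-\psi(b).
$$

As a minimum of functions affine in $b$, $\psi$ is concave. This proves (8).

For chains let $r_a=yf_a'(y)/f_a(y)$ at the minimum $y=e^\tau$. Stationarity gives $r_0=\nu/(1-b)$ and $r_1=1-\nu/b$ for some $\nu>0$. The identity $r_1(1-r_0)=Kr_0(1-r_1)$ becomes $(K-1)\nu^2+\nu=q$. Therefore

$$
-\psi''=\frac{h_{b\tau}^2}{h_{\tau\tau}}=\frac{(1-r_1+r_0)^2}{br_1(1-r_1)+(1-b)r_0(1-r_0)}=\frac{\nu}{q(2q-\nu)}=\frac1{q\sqrt{1+4(K-1)q}} .
$$

This proves (9). Since $q\le1/4$, the last expression is at least $4/\sqrt K$, which gives (10). At fixed $b$ it tends to zero as $K\to\infty$. Taking $b$ arbitrarily small then shows $g_{\rm liq}\to k_BT$.

### References

[1] O. Mishima, L. D. Calvert, and E. Whalley, Nature **314**, 76 (1985).

[2] P. H. Poole, F. Sciortino, U. Essmann, and H. E. Stanley, Nature **360**, 324 (1992).

[3] J. C. Wheeler, S. J. Kennedy, and P. Pfeuty, Phys. Rev. Lett. **45**, 1748 (1980).

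[4] S. Salomoni, F. Datchi, A. M. Saitta, and A. France-Lanord, arXiv:2604.22696.

[5] L. Henry *et al.*, Nature **584**, 382 (2020).

[6] M. A. Anisimov *et al.*, Phys. Rev. X **8**, 011004 (2018).

[7] N. A. Shumovskyi, T. J. Longo, S. V. Buldyrev, and M. A. Anisimov, Phys. Rev. E **106**, 015305 (2022).

[8] H. Zhang *et al.*, arXiv:1910.04438; Proc. Natl. Acad. Sci. USA **117**, 8736 (2020).

[9] W. Lu *et al.*, Phys. Rev. Lett. **128**, 106001 (2022).

[10] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[11] D. Ruelle, Commun. Math. Phys. **200**, 43 (1999).

[12] D. G. Wagner, J. Combin. Theory B **99**, 347 (2009).

[13] J. L. Lebowitz, D. Ruelle, and E. R. Speer, arXiv:1204.0558.

[14] Y. Alimohammadi, N. Anari, K. Shiragur, and T.-D. Vuong, arXiv:2102.02708.

[15] Z. Chen, K. Liu, and E. Vigoda, TheoretiCS **3**, 16 (2024).

[16] X. Chen, Z. Chen, and X. Zhang, arXiv:2609.18835.

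[17] J. F. Nagle, Phys. Rev. A **2**, 2124 (1970); M. Kardar, Phys. Rev. B **28**, 244 (1983).

[18] J. D. Eshelby, Solid State Phys. **3**, 79 (1956). For the analogous mechanism in spin-crossover solids, see H. Spiering *et al.*, Chem. Phys. **68**, 65 (1982).

[19] M. S. Wertheim, J. Stat. Phys. **35**, 19 (1984).

[20] J. M. Tavares, P. I. C. Teixeira, and M. M. Telo da Gama, Phys. Rev. E **80**, 021506 (2009).

[21] R. P. Sear and G. Jackson, J. Chem. Phys. **105**, 1113 (1996); B. D. Marshall and W. G. Chapman, arXiv:1309.4758.

[22] R. M. Foster and E. L. Ladenheim, IEEE Trans. Circuit Theory **10**, 262 (1963).

[23] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[24] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).

[25] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

## Supplemental Material

**Optimality of the branching criterion.** Fix $R>4$ and take $w_{00}=w_{01}=w_{11}=1$, $w_{12}=R$ and $w_{10}=w_{02}=\varepsilon$. Then $R'=\varepsilon^2$. Place the molecules on a binary tree of depth $L$, with each oxygen able to reach the sulfur of one child. Add one molecule that can donate to the root, and give all bridges the weight $\lambda=f_0(1)/f_1(1)$.

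For a subtree, let $y$ be $\lambda$ times the ratio of its partition functions with the top sulfur declared occupied and unoccupied. With zero interior fields, one generation maps $y$ to $\lambda f_1(y)/f_0(y)$. Choose the fields on the leaves so that $y=1$, which is a fixed point. The logarithmic slope there is

$$
s=\frac{f_1'(1)}{f_1(1)}-\frac{f_0'(1)}{f_0(1)}\ \longrightarrow\ \frac{2+4R}{6+3R}>1\qquad(\varepsilon\to0).
$$

The odds that the root sulfur is occupied are proportional to its value of $y$. Differentiating with respect to the common leaf field gives

$$
\sum_{j\ \rm leaf}\mathrm{Cov}(a_{\rm root},a_j)=s^L\,\mathrm{Var}(a_{\rm root}).
$$

For small $\varepsilon$, the factor $s^L$ is unbounded in $L$. Since $\sqrt R-\sqrt{R'}$ can be arbitrarily close to 2, this completes Theorem 1. The example establishes optimality over all networks. It makes no claim about a particular three-dimensional packing.

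**A network attaining the threshold.** Arrange the molecules along a closed path of any shape. Allow one oxygen of each molecule to reach only the next sulfur, with weight $\lambda$ and a common field $\zeta$. At $J=0$, the $2\times2$ transfer matrix has largest eigenvalue

$$
\Lambda=w_{00}\,e^{\eta/2}\left[\cosh\frac\eta2+\sqrt{\sinh^2\frac\eta2+\frac1K}\,\right],\qquad \eta=\zeta+\ln\frac{\lambda w_{11}}{w_{00}} .
$$

Hence

$$
b=\frac{d\ln\Lambda}{d\eta}=\frac12+\frac{\sinh(\eta/2)}{2\sqrt{\sinh^2(\eta/2)+1/K}},\qquad \frac{db}{d\eta}\bigg|_{\eta=0}=\frac{\sqrt K}4 .
$$

The Legendre transform $\varphi_0(b)$ of $\ln\Lambda$ is symmetric about $b=1/2$, where its curvature is $4/\sqrt K$.

Now add the energy $-gn^2/2N$. The corresponding $2N\times2N$ matrix $J$ has all entries equal to $g/4N$, so $\Gamma=g/2$. By Laplace's method, the limiting bridge fraction minimizes

$$
\varphi_0(b)-\tfrac12\beta g\,b^2-\eta b .
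$$

At $\eta=-\beta g/2$ this function is symmetric about $b=1/2$. If $\beta g>4/\sqrt K$, that point is a local maximum, and there are distinct global minima at some $b_*$ and $1-b_*$. The bridge fraction therefore jumps as $\eta$ crosses this value. Since $\eta$ is linear in pressure for $\Delta v\neq0$, this proves Theorem 2(c).
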